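\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\emb}{\hookrightarrow}

\title[Products of Besov and Triebel--Lizorkin spaces]
{Products of Besov and Triebel--Lizorkin spaces:\\ all parameters and any number of factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Necessary and sufficient conditions are given for $A_1\cdots A_m\emb A$, where each of the $m+1$ spaces is an anisotropic Besov or Triebel--Lizorkin space on $\Rn$. The two scales may be mixed freely, and all $s\in\R$ and $0<p,q\le\infty$ are allowed, including $F^s_{\infty,q}$. No borderline case is left open. The product is obtained on the full spaces by regularisation, independently of the mollifier.

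The problem is also solved on every bounded open set. There the best smoothness of a product can depend on the sum-exponents of the factors, and at that smoothness the two scales have different thresholds.
\end{abstract}
\maketitle

\section{Introduction}

H\"older's inequality controls the integrability of a product, and Leibniz' rule its smoothness. The Besov and Triebel--Lizorkin scales measure both at once, so it is natural to ask for all estimates
\begin{equation}\label{main}
\|f_1\cdots f_m\|_A\le C\,\|f_1\|_{A_1}\cdots\|f_m\|_{A_m}
\end{equation}
within these scales. Here $m\ge2$, each $A_i$ is $B^{M,s_i}_{p_i,q_i}(\Rn)$ or $F^{M,s_i}_{p_i,q_i}(\Rn)$, and $A$ is $B^{M,s}_{p,q}(\Rn)$ or $F^{M,s}_{p,q}(\Rn)$. The anisotropy $M$ is fixed and $d=|M|$; in the isotropic case $d=n$. All smoothness indices are real and all exponents lie in $]0,\infty]$.

Following Johnsen \cite{J95}, distributions are multiplied by setting
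\begin{equation}\label{pi}
\pi(f_1,\dots,f_m)=\lim_{k\to\infty}\prod_{i=1}^m\psi(2^{-kM}D)f_i .
\end{equation}
The limit must exist in $\cD'$, and be the same, for all $\psi\in C_0^\infty$ that equal $1$ near the origin. Three questions are raised in \cite{J95} for $m=2$:
\begin{itemize}
\item[(I)] {\sl Which spaces $A_1,\dots,A_m$ can be multiplied?}
\item[(II)] {\sl Which spaces $A$ receive the product?}
\item[(III)] {\sl What changes when $\Rn$ is replaced by a bounded open set?}
\end{itemize}
They are answered completely below, for every $m$.

Put $r_i=q_i$ if $A_i$ is of type $B$ and $r_i=p_i$ if it is of type $F$. Define $r$ likewise for $A$, and let $\sigma=s-d/p$. The receiving space gets the index $0$, its own type, and formally dual parameters:
\begin{gather*}
\alpha_i=\tfrac1{p_i},\quad \beta_i=\tfrac1{q_i},\quad \gamma_i=\tfrac1{r_i}\qquad(1\le i\le m),\\
s_0=-s,\quad \alpha_0=1-\tfrac1p,\quad \beta_0=1-\tfrac1q,\quad \gamma_0=1-\tfrac1r .
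\end{gather*}
For $0\le i\le m$ let $\sigma_i=s_i-d\alpha_i$, so that $\sigma_0=-\sigma-d$. Let $\alpha_i^\flat=\min(\alpha_i,\gamma_i)$ if $\sigma_i=0$, and $\alpha_i^\flat=\alpha_i$ otherwise. A subset of $\{0,\dots,m\}$ used as a subscript denotes a sum, e.g.\ $\sigma_I=\sum_{i\in I}\sigma_i$. Call $I$ \emph{critical} if $|I|\ge2$ and $\sigma_I=-d$. Call $Z$ \emph{balanced} if $Z=\emptyset$, or if $|Z|\ge2$ and $s_Z=0$. With indices running through $\{0,\dots,m\}$, consider these conditions.
\begin{itemize}
\item[(1)] $1/p\le\alpha_1+\dots+\alpha_m$.
\item[(2)] $s_i+s_k\ge0$ for $i\ne k$. In case of equality,
 \begin{itemize}
 \item[(2a)] $\beta_i+\beta_k\ge1$;
 \item[(2b)] $\beta_i\ge\alpha_i$ if $i$ is of type $B$ and $k$ of type $F$;
 \item[(2c)] each $l\ne i,k$ with $s_l=0$ has $\beta_l\ge\frac12$, and also $\beta_l\ge\alpha_l$ if $l$ is of type $B$.
 \end{itemize}
\item[(3)] $\sigma_I\ge-d$ whenever $|I|\ge2$. If $I$ is critical,
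 \begin{itemize}
 \item[(3a)] $\gamma_l\ge1$ for each $l\notin I$ with $\sigma_l=0$;
 \item[(3b)] $\alpha_Z+\gamma_{I\setminus Z}\ge1$ for each balanced $Z\subset I$.
 \end{itemize}
\item[(4)] If $I$ is critical and $0\notin I$, then for $Z=I$ and for each balanced $Z\subset I$,
\[
\alpha_Z+\gamma_{I\setminus Z}+\alpha^\flat_{\{1,\dots,m\}\setminus I}\ge 1/p .
\]
\item[(5)] If $I$ is critical, $0\notin I$ and $s\ge0$, then $\gamma_I\ge1+s/d$. In case of equality,
\[
q\ge2\ \ (s=0),\qquad \tfrac1q\le\gamma_I\ \ (s>0,\ A\text{ of type }B),\qquad
\tfrac1q<\gamma_I\ \ (s>0,\ A\text{ of type }F).
\]
\end{itemize}

\begin{thm}\label{T1}
The following are equivalent:
\begin{itemize}
\item[(i)] \eqref{main} holds for all $f_1,\dots,f_m\in\cS(\Rn)$;
\item[(ii)] $\pi$ is defined on all of $A_1\times\dots\times A_m$ and takes its values in $A$;
\item[(iii)] conditions {\rm(1)--(5)} hold.
\end{itemize}
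In that case $\pi\colon A_1\times\dots\times A_m\to A$ is bounded.
\end{thm}

\begin{thm}\label{T2}
Let $\Omega\subset\Rn$ be open, bounded and non-empty. The product $\pi_\Omega$ of Section~\ref{open} is defined and bounded as a map $A_1(\overline\Omega)\times\dots\times A_m(\overline\Omega)\to A(\overline\Omega)$ if and only if {\rm(2)}, {\rm(3)} and {\rm(5)} hold.
\end{thm}

The closest earlier work is \cite{J95} and Chapter~4 of the book of Runst and Sickel \cite{RS}. In \cite{J95}, question (I) is settled for two factors from the same scale with $\max(s_1,s_2)>0$, and (II) is settled for generic isotropic $F$-spaces. Left open there are the vertex conditions for Besov spaces, the optimal receiving spaces in the borderline cases, the limiting mixed cases, independence of $\psi$ in one case, and necessity on open sets. Sickel and Triebel \cite{ST} found sharp H\"older inequalities for $s_1=s_2=s$. Products of $m$ factors were studied by Amann \cite{A}, by Sickel \cite{S} and in \cite{RS}. Sufficient conditions in mixed cases are due to Franke \cite{F}, Marschall \cite{M}, Drihem and Moussai \cite{DM} and Drihem \cite{D}. Holst, Maxwell and Tsogtgerel \cite{HMT} give unified sufficient conditions for two factors on bounded sets, within one scale and with all exponents in $]1,\infty[$.

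Many of the individual conditions in (1)--(3), and many special cases of the sufficiency, are contained in these works. The contribution here is a list that is both necessary and sufficient for all parameters; to my knowledge none was known, even for $m=2$. Conditions (4) and (5) matter only for $p<1$, and they appear to be new as restrictions on products. Condition (4) is related to the borderline dyadic ball criterion in \cite{J00}.

The tools have well-known sources. Para-multiplication goes back to Peetre, Triebel and Bony; it is used in the anisotropic form of Yamazaki \cite{Y} and the $m$-linear form of \cite{S}. The oscillating test functions extend those in \cite{F,J95}. Lemma~\ref{sets} is due to Frazier and Jawerth \cite{FJ}, and Lemma~\ref{sob} is a localised form of the embeddings of Jawerth \cite{Ja} and Franke \cite{F}, with a rearrangement argument as in Vyb\'\i ral \cite{V}. The strict inequality in (5) reflects the logarithmic loss in summing weak-$L_1$ functions, cf.\ \cite{SW}.

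Section~\ref{appl} contains the answer to (I) and an explicit form of the case $m=2$.

\section{Notation and preliminaries}

Let $M=(M_1,\dots,M_n)$ with $M_i\ge M_1=1$, let $d=\sum M_i$, and let $t^Mx=(t^{M_i}x_i)_i$. For $x\ne0$, $[x]$ is the number $t>0$ with $|t^{-M}x|=1$, and $[0]=0$. The function $[\cdot]$ is subadditive. We write $t_\pm=\max(0,\pm t)$.

Let $D_j$ be the diagonal matrix with entries $2^{\lfloor jM_i\rfloor}$, and let $\Gamma_j=D_j^{-1}\mathbb Z^n$. The \emph{cubes of level} $j\ge0$ are the sets $Q=y+D_j^{-1}[0,1[^n$ with \emph{corner} $y\in\Gamma_j$. They form a partition $\cD_j$. These partitions are nested, and $|Q|\approx2^{-jd}$. Averaging over the cubes of $\cD_j$ is denoted $\E_j$. The letter $R$ always stands for a cube of $\cD_0$, and
\[
\|f\|_{\ell_w(Y)}=\big\|(\|f1_R\|_Y)_R\big\|_{\ell_w}.
\]
A \emph{step sequence} is a sequence $G=(G_j)_{j\ge0}$ with $G_j\ge0$ constant on each cube of $\cD_j$. H\"older's inequality for the Lorentz spaces $L_{t,\rho}$ and their real interpolation \cite{BL} are used freely.

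\subsection{The spaces}
Take $\Psi\in C^\infty(\R)$ equal to $1$ for $t\le\frac{11}{10}$ and to $0$ for $t\ge\frac{13}{10}$. Put $S_j=\Psi(2^{-j}[D])$ for $j\ge0$, $S_j=0$ for $j<0$, and $\Delta_j=S_j-S_{j-1}$. For $j\ge1$ the symbol of $\Delta_j$ is $1$ when $\frac{13}{20}2^j\le[\xi]\le\frac{11}{10}2^j$.

For sequences of functions let $X$ be the mixed space $\ell_q(L_p)$ in type $B$ and $L_p(\ell_q)$ in type $F$. Put $\|G\|_a=\|(2^{js}G_j)_j\|_X$, except that in type $F$ with $q<p=\infty$
\[
\|G\|_a=\sup_{\nu\ge0}\sup_{Q\in\cD_\nu}\Big(\frac1{|Q|}\int_Q\sum_{j\ge\nu}|2^{js}G_j|^q\Big)^{1/q}.
\]
Then $\|f\|_A=\|(\Delta_jf)_j\|_a$. The spaces $X_i$, $a_i$ correspond to $A_i$, and $M$ is dropped from the notation. The elementary embeddings between the scales are used without comment. So is the Fatou property: $\|f\|_A\le\liminf\|f_k\|_A$ if $f_k\to f$ in $\cS'$.

Three standard facts are needed. See \cite{T,FJ} for the isotropic case and \cite{Y,B05,B07,VV} for anisotropic spaces. Fix a large $\Lambda$ and put
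\[
G_j^*(x)=\sup_y|G_j(y)|(1+2^j[x-y])^{-\Lambda},\qquad \cM f=\sup_{j\ge0}(S_jf)^* ,
\]
where the star is always taken at the level of the index.

\smallskip
\noindent(S1) \emph{Maximal inequality.} If $G$ is a step sequence, or if $G_j$ has spectrum in $\{[\xi]\le C2^j\}$, then $\|G^*\|_a\lesssim\|G\|_a$. Shifting the index of $G^*$ by $k$ costs at most a factor $C2^{C|k|}$.

\smallskip
\noindent(S2) \emph{Atoms.} Let $\phi\in C_0^\infty(]-\frac12,\frac12[^n)$ have sufficiently many vanishing moments. Put $\phi_Q=\phi(D_j(\cdot-y))$ for $Q\in\cD_j$ with corner $y$. Identify $(\lambda_Q)$ with the step sequence $\big(\sum_{Q\in\cD_j}|\lambda_Q|1_Q\big)_j$. Then
\[
\Big\|\sum\lambda_Q\phi_Q\Big\|_A\lesssim\|\lambda\|_a,\qquad
\big\|(|Q|^{-1}\langle f,\phi_Q\rangle)_Q\big\|_a\lesssim\|f\|_A .
\]
Both follow from (S1) and the almost orthogonality of $\Delta_k$ and $\phi_Q$. The numbers $|Q|^{-1}\langle f,\phi_Q\rangle$ are called the \emph{coefficients} of $f$.

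\smallskip
\noindent(S3) \emph{Hardy spaces.} $\|f\|_{F^0_{p,2}}\approx\|\cM f\|_p$ for $p<\infty$, and $L_p\emb F^0_{p,2}$ for $1<p\le\infty$.

\smallskip
We fix a real $\phi$ in (S2) with $\phi=1$ near $0$ and $\int\phi^k>0$ for $2\le k\le m+1$. To obtain it, take a narrow non-negative bump of integral $\eps$ at the origin, and cancel its moments by a function of size $O(\eps)$ supported elsewhere.

\begin{lem}\label{sets}
Let $G$ be a step sequence.
\begin{itemize}
\item[(a)] If $|E_j\cap Q|\ge\frac12|Q|$ for all $Q\in\cD_j$, then $\|G\|_a\lesssim\|(2^{js}G_j1_{E_j})\|_X$.
\item[(b)] There are sets with $|E_j\cap Q|\ge\frac34|Q|$ for all $Q\in\cD_j$ and $\|(2^{js}G_j1_{E_j})\|_X\lesssim\|G\|_a$. Unless $A=F^s_{\infty,q}$, one can take $E_j=\Rn$.
\end{itemize}
\end{lem}
\begin{proof}
In type $F$ with $p<\infty$, (a) follows from the Fefferman--Stein inequality applied to small powers of $G_j1_{E_j}$. Otherwise (a) is immediate. For (b) with $A=F^s_{\infty,q}$, $q<\infty$, take $E_j=\{\sum_{k\ge j}(2^{ks}G_k)^q\le4\|G\|_a^q\}$ and use Chebyshev's inequality.
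\end{proof}

\subsection{Embeddings}
For step sequences put
\[
\|G\|_{b[\tau;u,w,\rho]}=\big\|\big(2^{j(\tau+d/u)}\|G_j\|_{\ell_w(L_u)}\big)_j\big\|_{\ell_\rho},
\qquad b[\tau;u,\rho]=b[\tau;u,u,\rho].
\]
These spaces increase with $u$, $w$ and $\rho$. By Minkowski's inequality,
\begin{equation}\label{mink}
\big\|\big(\|G1_R\|_{b[\tau;u,\rho]}\big)_R\big\|_{\ell_{\max(w,\rho)}}\le\|G\|_{b[\tau;u,w,\rho]} .
\end{equation}

\begin{lem}\label{sob}
For step sequences the following hold.
\begin{itemize}
\item[(a)] $a\emb b[\sigma;u,p,\infty]$ for $u\ge p$. If $u>p$ or $u=p=\infty$, then $a\emb b[\sigma;u,p,r]$.
\item[(b)] If $-d/u<\tau<0$ and $t=-d/\tau$, then $\|\sum_jG_j\|_{L_{t,\rho}}\lesssim\|G\|_{b[\tau;u,\rho]}$.
\item[(c)] $b[\sigma;u,r]\emb a$ if $u<p$.
\item[(d)] $b[\tau;u,p,\infty]\emb a$ if $\tau>\sigma$ and $\tau+d/u>s$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Only the second claim in type $F$ with $p<\infty$ needs proof. Let $h$ be the decreasing rearrangement of $\sup_j2^{js}G_j$. Since $G_j$ is constant on sets of measure $\approx2^{-jd}$,
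\[
2^{j(\sigma+d/u)}\|G_j\|_u\lesssim
\Big\|\Big(2^{-(j-k)d(\frac1p-\frac1u)}\,2^{-kd/p}h(c2^{-kd})\Big)_{-\infty<k\le j}\Big\|_{\ell_u}.
\]
The $\ell_p$-norm in $j$ is $\lesssim\|h\|_p\le\|G\|_a$. Apply this to each $G1_R$ and sum the $p$-th powers.

(b) Let $c_j=2^{j(\tau+d/u)}\|G_j\|_u$. Then $\|G_j\|_\infty\lesssim2^{-j\tau}c_j$. Splitting the sum at $j=k\in\mathbb Z$ gives
\[
2^{k(\tau+d/u)}K\big(2^{-kd/u},\textstyle\sum G_j;L_u,L_\infty\big)\lesssim\sum_j2^{-\eps|j-k|}c_j
\]
for some $\eps>0$. Take the $\ell_\rho$-norm in $k$.

(c) This is clear in type $B$. In type $F$ we may assume $q\le u$. If $p<\infty$, apply (b) to $((2^{js}G_j)^q)_j\in b[-dq/p;u/q,p/q]$. If $p=\infty$ and $Q\in\cD_\nu$, $\nu\le j$, H\"older's inequality bounds the mean of $(2^{js}G_j)^q$ over $Q$ by $C2^{-(j-\nu)dq/u}\|G\|^q_{b[\sigma;u,\infty]}$.

(d) We have $\|G_j\|_p\lesssim2^{jd(1/u-1/p)_+}\|G_j\|_{\ell_p(L_u)}\lesssim2^{-j(s+\eps)}\|G\|_{b[\tau;u,p,\infty]}$.
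\end{proof}

In particular, if the cubes $Q_\nu$ have distinct levels and $\lambda$ vanishes on all other cubes, then (a) and (c) give
\begin{equation}\label{one}
\|\lambda\|_a\approx\big\|(|Q_\nu|^{-\sigma/d}\lambda_{Q_\nu})_\nu\big\|_{\ell_r}.
\end{equation}

\begin{lem}\label{zero}
{\rm(a)} $\ell_p(L_v)\emb F^0_{p,2}$ if $v\ge1$ and $v>p$, or if $v=p>1$.

{\rm(b)} $\|\cM f\|_{\ell_\infty(L_u)}\lesssim\|f\|_{F^0_{\infty,2}}$ for $u<\infty$.
\end{lem}
\begin{proof}
On $R$, split $f$ into its part on $R$ and the neighbouring cubes, and the rest. The first contribution to $\cM f$ is dominated by the anisotropic Hardy--Littlewood maximal function. The second is $\lesssim\sum_{R'}(1+\operatorname{dist}(R,R'))^{-\Lambda'}\|f1_{R'}\|_1$, with $\Lambda'$ large. By the maximal theorem and Kolmogorov's inequality,
\[
\|\cM f\|_{\ell_w(L_u)}\lesssim\|f\|_{\ell_w(L_v)}\qquad(v\ge1,\ u<v).
\]
With (S3) this proves (a).

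Next, $\langle f,g\rangle=\sum_{|j-k|\le1}\int\Delta_jf\,\Delta_kg$ for $g\in C_0^\infty$. So (S1), Lemma~\ref{sets}(b) and the Cauchy--Schwarz inequality give $|\langle f,g\rangle|\lesssim\|f\|_{F^0_{\infty,2}}\|g\|_{F^0_{1,2}}$. By (a) with $p=1$ and duality, $F^0_{\infty,2}\emb\ell_\infty(L_v)$ for $1<v<\infty$. This yields (b).
\end{proof}

\section{Products of tempered distributions}

Fix an integer $c$ with $\frac{13}{10}m2^{-c}\le\frac14$. Telescoping twice shows that $\prod_lS_jf_l-\prod_lS_{j-1}f_l$ is a sum, of the same form for every $j$, of finitely many terms
\[
z_j=\Delta_jf_i\prod_{l\ne i}S_{j-c}f_l
\qquad\text{or}\qquad
z_j=\Delta_jf_i\,\Delta_{j-b}f_k\prod_{l\ne i,k}S_{j-b_l}f_l ,
\]
with $i\ne k$ and $0\le b,b_l\le c$. In the first case $z_j$ has spectrum in $\{2^{j-2}\le[\xi]\le2^{j+1}\}$. We then call $\sum z_j$ a \emph{corona series} and put $H=\{i\}$. In the second case the spectrum lies in $\{[\xi]\le2m2^j\}$. We then speak of a \emph{ball series} and put $H=\{i,k\}$.

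In Sections 3, 5 and 6 we normalise $\|f_l\|_{A_l}=1$. There, a statement ``$G\in Y$'' includes a bound for $\|G\|_Y$ that depends only on the parameters. Define step sequences by letting, on $Q\in\cD_j$,
\[
G_{l,j}=\max_{0\le b\le c}\sup_Q(\Delta_{j-b}f_l)^*,\qquad
P_{l,j}=\max_{k\le j}\sup_Q(S_kf_l)^* .
\]
Put $P_l=\sup_jP_{l,j}$. Then
\begin{equation}\label{maj}
G_l\in a_l,\qquad P_{l,j}\le\sum_{k\le j}G_{l,k},\qquad P_l\lesssim\cM f_l .
\end{equation}
With $L=\{1,\dots,m\}\setminus H$ we have $|z_j|\le U_j$, where
\begin{equation}\label{U}
U_j=\prod_{l\in H}G_{l,j}\prod_{l\in L}P_{l,j}.
\end{equation}
Finally put $h=\sum_jU_j$ and $(\cT U)_\nu=\E_\nu\sum_{j\ge\nu}U_j$.

\begin{lem}\label{red}
Suppose that $U\in a$ for every corona series, and that every ball series satisfies one of the following:
\begin{itemize}
\item[(A)] $\cT U\in a$;
\item[(B)] $s=0$, $F^0_{p,2}\emb A$, and $h\in\ell_p(L_v)$ with $v$ as in Lemma~{\rm\ref{zero}(a)}.
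\end{itemize}
Then $\pi(f_1,\dots,f_m)$ exists and belongs to $A$.
\end{lem}
\begin{proof}
For a corona series $\|U_j\|_\infty\lesssim2^{Cj}$. By the spectral condition, $\langle z_j,\varphi\rangle$ decays faster than any power of $2^{-j}$ when $\varphi\in\cS$. The sum $z$ satisfies $|\Delta_\nu z|\lesssim\sum_{|j-\nu|\le3}U_j^*$, so $z\in A$ by (S1).

For a ball series, both (A) and (B) imply $h\in\ell_\infty(L_1)$. Hence the series converges in $\cS'$ by domination, and $|z|\le h$. Under (B), Lemma~\ref{zero} gives $z\in A$. Under (A), note that $\Delta_\nu z_j=0$ unless $j\ge\nu'=(\nu-c)_+$. Thus $|\Delta_\nu z|\lesssim(\cT U)^*_{\nu'}$, and (S1) applies.

Now let $\psi_k=\psi(2^{-kM}D)$, and let $z_j^{(k)}$ be formed from the distributions $\psi_kf_l$. The product in \eqref{pi} is the sum of the finite series $\sum_jz_j^{(k)}$. For a suitable $c'$ and $j>k+c'$ we have $\psi_k\Delta_j=0$ and $\psi_kS_j=\psi_kS_{k+c'}$. For $j\le k+c'$ we have $|\psi_k\Delta_jf|\lesssim(\Delta_jf)^*$ and $|\psi_kS_jf|\lesssim(S_jf)^*$. Hence $|z_j^{(k)}|\lesssim U_j$ uniformly in $k$, with the same spectral conditions. For fixed $j$, $z_j^{(k)}=z_j$ when $k$ is large. By dominated convergence the limit \eqref{pi} exists in $\cS'$. It equals the sum of the series $\sum z_j$, which does not involve $\psi$.
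\end{proof}

\section{Necessary conditions for multiplication}

\begin{thm}\label{nec}
If \eqref{main} holds on $\cS$, then {\rm(1)--(5)} hold.
\end{thm}

The proof occupies this section. Factors that are not specified in a test are taken to be a fixed function in $C_0^\infty$ equal to $1$ near $[0,1]^n$. Constants are independent of the integer $K$.

For (1), take every $f_l$ equal to $\sum_{\nu=1}^K\phi_{R_\nu}$ with distinct $R_\nu\in\cD_0$. The product has the coefficient $\int\phi^{m+1}>0$ at each $R_\nu$. So (S2) gives $K^{1/p}\lesssim K^{\alpha_1+\dots+\alpha_m}$.

\subsection{Oscillating functions}
Let $\e_t(x)=e^{itx_1}$, and let $\cS_0$ consist of the Schwartz functions with compact spectrum. For $g_1,\dots,g_K\in\cS_0$,
\begin{equation}\label{mod}
\lim_{J\to\infty}\Big\|\sum_{\nu=1}^K2^{-(J+\nu)s}\,\e_{\pm2^{J+\nu}}\,g_\nu\Big\|_A=\|(g_\nu)\|_X .
\end{equation}
Indeed, for large $J$ the $\nu$-th term is exactly the block of level $J+\nu$. For $F^s_{\infty,q}$ one also uses the uniform continuity of $\sum|g_\nu|^q$.

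Take $f_i=\e_{2^J}g$, $f_k=\e_{-2^J}g$ and all other factors equal to $g\in\cS_0\setminus\{0\}$, omitting $f_k$ if $k=0$. Letting $J\to\infty$ gives $s_i+s_k\ge0$.

\begin{lem}\label{osc}
The following hold for Schwartz functions, where $i,k\ge1$.
\begin{itemize}
\item[(a)] If $s=s_i$, then $\|(g_\nu\prod_{l\ne i}f_l)_\nu\|_X\lesssim\|(g_\nu)\|_{X_i}\prod_{l\ne i}\|f_l\|_{A_l}$.
\item[(b)] If $s_i+s_k=0$ and $i\ne k$, then
\[
\Big\|\Big(\sum_\nu g_\nu g'_\nu\Big)\prod_{l\ne i,k}f_l\Big\|_A\lesssim\|(g_\nu)\|_{X_i}\|(g'_\nu)\|_{X_k}\prod_{l\ne i,k}\|f_l\|_{A_l}.
\]
\item[(c)] If $Z$ is balanced, \eqref{main} remains true with $A_l$ replaced by $L_{p_l}$ for all $l\in Z\setminus\{0\}$, and $A$ replaced by $L_p$ if $0\in Z$.
\end{itemize}
\end{lem}
\begin{proof}
By density we may work in $\cS_0$. For (a), let $f_i$ be the sum in \eqref{mod}, formed with $s_i$. For (b), also let $f_k=\sum2^{-(J+\nu)s_k}\e_{-2^{J+\nu}}g'_\nu$. The off-diagonal terms of $f_if_k$ have amplitudes independent of $J$ and tend to $0$ in $\cS'$, so the Fatou property applies.

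For (c), choose numbers $c_l\in\{\pm1,\pm2,\pm4,\dots\}$ with $\sum_{l\in Z}c_l=0$. Multiply $f_l$ by $\e_{c_l2^J}$ for $l\in Z\setminus\{0\}$ and use \eqref{mod}. The powers of $2^J$ cancel because $s_Z=0$.
\end{proof}

Fix $0\le\zeta\in C_0^\infty(]0,1[^n)$ with $\zeta\ne0$. We use two families of $K$ functions. The \emph{constant family} $g_\nu=\zeta$ has $X$-norm $\approx K^{1/q}$. The \emph{disjoint family} $g_\nu=\zeta(Kx_1-\nu+1,x_2,\dots,x_n)$ has $X$-norm $\approx K^{1/q-1/p}$ in type $B$ and $\approx1$ in type $F$.

\begin{lem}\label{target}
Let $s=0$ and let $\theta\in\cS_0$ have no zeros in $[0,1]^n$. Suppose $\|\theta g\|_A\lesssim\|g\|_\infty$ for all bounded $g$ with compact spectrum. Then $q\ge2$, and $q\ge p$ in type $B$.
\end{lem}
\begin{proof}
The Riesz product $g=\prod_{\nu=1}^K\big(1+iK^{-1/2}\cos(2^{J+10\nu}x_1)\big)$ is bounded by $e^{1/2}$, and its partial products have modulus at least $1$. For large $J$ and $j=J+10\nu$ it follows that $|\Delta_j(\theta g)|\ge K^{-1/2}|\theta\cos(2^jx_1)|$. Hence $K^{1/q-1/2}\lesssim1$.

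By \eqref{mod} and density, $\|(\theta g_\nu)\|_X\lesssim\|\sum|g_\nu|\|_\infty$ for $g_\nu\in\cS$. The disjoint family gives the second claim.
\end{proof}

\begin{proof}[Proof of {\rm(2a)--(2c)}]
Use Lemma~\ref{osc}(a) if the pair contains $0$. Otherwise use (b) with $g'_\nu=g_\nu$; its left side is then $\gtrsim\int\sum g_\nu^2$. The constant family gives (2a), and the disjoint family gives (2b).

In (2c) necessarily $s_i=s_k=0$. If $l=0$, Lemma~\ref{osc}(b) gives the hypothesis of Lemma~\ref{target}, and (2c) follows. Let $l\ge1$. We claim that
\[
\|\zeta^2f\|_t\lesssim\|f\|_{A_l}\qquad(f\in\cS)
\]
for some $t\in\,]0,1]$. This follows from (a) with $g_1=\zeta^2$, or from (b) with $g_1=\zeta$ and $g_1'=\zeta\bar f(|f|^2+\eps)^{-1/2}$, $\eps\to0$. Insert the sums in \eqref{mod} with random signs. Khintchine's inequality and density yield $\|\zeta^2(\sum|g_\nu|^2)^{1/2}\|_t\lesssim\|(g_\nu)\|_{X_l}$. The two families now give $\beta_l\ge\frac12$ and, in type $B$, $\beta_l\ge\alpha_l$.
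\end{proof}

\subsection{Concentrating functions}
Let $|I|\ge2$, let $Z\subset I$ be balanced, and make the replacements of Lemma~\ref{osc}(c). Put $(\tilde\sigma_l,\tilde\gamma_l)=(-d\alpha_l,\alpha_l)$ for $l\in Z$, and $(\tilde\sigma_l,\tilde\gamma_l)=(\sigma_l,\gamma_l)$ otherwise. Then $\tilde\sigma_I=\sigma_I$.

Let $y_1,\dots,y_K\in\bigcup_j\Gamma_j$ be distinct, and let $Q_\nu$ be the cube of level $J+\nu$ with corner $y_\nu$. For large $J$ the $\phi_{Q_\nu}$ have disjoint supports. For $l\in I\setminus\{0\}$ take
\[
f_l=\sum_{\nu=1}^Kc_{l,\nu}|Q_\nu|^{\tilde\sigma_l/d}\phi_{Q_\nu}.
\]
Its norm is $\lesssim\|c_l\|_{\ell_{1/\tilde\gamma_l}}$, by (S2) and \eqref{one}, or directly if $l\in Z$. Let $g$ be the product of the remaining factors, which are arbitrary in $\cS$, and let $\|g\|'$ be the product of their norms. Any given sequence $(c_\nu)$ can be factored as $c_\nu=\prod_lc_{l,\nu}$ so that the product of the norms of the $c_l$ is $\|c\|_{\ell_\rho}$, where $1/\rho=\tilde\gamma_{I\setminus\{0\}}$.

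\smallskip
\emph{The case $0\in I$.} Estimate the norm of the product from below by (S2) and \eqref{one}, or directly if $0\in Z$. With $1/\tilde r=1-\tilde\gamma_0$ this gives, as $J\to\infty$,
\[
\big\|\big(|Q_\nu|^{1+\sigma_I/d}c_\nu(g(y_\nu)+o(1))\big)_\nu\big\|_{\ell_{\tilde r}}\lesssim\|c\|_{\ell_\rho}\|g\|' .
\]
Hence $\sigma_I\ge-d$. If $I$ is critical, take $c_\nu=1$ and $y_\nu\in[0,1[^n$. Then $K^{1/\tilde r}\lesssim K^{1/\rho}$, which is (3b). With $K=1$ we also get
\begin{equation}\label{point}
|f_l(0)|\lesssim\|f_l\|_{A_l}\qquad(l\notin I,\ l\ge1).
\end{equation}

\emph{The case $0\notin I$.} The product is $g\sum c_\nu|Q_\nu|^{\sigma_I/d}\phi_{Q_\nu}^{|I|}$. It has to stay bounded in $\cS'$, so $\sigma_I\ge-d$. If $I$ is critical, the Fatou property gives
\begin{equation}\label{delta}
\Big\|g\sum_\nu c_\nu\delta_{y_\nu}\Big\|_A\lesssim\|c\|_{\ell_\rho}\|g\|',\qquad \frac1\rho=\alpha_Z+\gamma_{I\setminus Z}.
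\end{equation}
This also holds for $Z=I$, balanced or not: make no replacement and take all $Q_\nu$ of level $J$.

Now let $c_\nu=1$ and $y_\nu\in[0,1[^n$, and test with a fixed function. This gives $K\lesssim K^{1/\rho}$, which is (3b). The case $K=1$ gives \eqref{point} and $\delta_0\in A$. The coefficients of $\delta_0$ on cubes with corner $0$ are $|Q|^{-1}$. So if $\sigma=-d$, then \eqref{one} forces $r=\infty$. This is (3a) for $l=0$.

\smallskip
For (3a) with $l\ge1$, insert into \eqref{point} the sum of $\phi_Q$ over the cubes with corner $0$ and levels $1,\dots,K$. When $\sigma_l=0$ we get $K\lesssim K^{\gamma_l}$.

For (4), use \eqref{delta} with $c_\nu=1$ and $y_\nu\in\mathbb Z^n$. For each remaining factor take $f_l=\sum_\nu\phi_{Q_{l,\nu}}$, where $Q_{l,\nu}$ has corner $y_\nu$. Its level is $0$ if $\alpha_l^\flat=\alpha_l$, and $\nu$ otherwise. Then $f_l(y_\nu)=1$ and $\|f_l\|_{A_l}\lesssim K^{\alpha_l^\flat}$. The coefficients of level $0$ show that the left side of \eqref{delta} is $\gtrsim K^{1/p}$, and (4) follows.

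\subsection{Lattices of point masses}
It remains to prove (5). Use \eqref{delta} with $Z=\emptyset$, so that $\rho=1/\gamma_I\le1$. Let $\Gamma'_j=\Gamma_j\cap[0,1[^n$ and $n_j=\#\Gamma_j'\approx2^{jd}$. For $j_1<\dots<j_K$ put
\[
\mu=\sum_{k=1}^K(Kn_{j_k})^{-1/\rho}\sum_{y\in\Gamma'_{j_k}}\delta_y .
\]
Since $\|\cdot\|_{\ell_\rho}^\rho$ is subadditive, $\|\mu\|_A\lesssim1$. For $K=1$ the coefficients of level $j_1$ give $n_{j_1}^{s/d+1-1/\rho}\lesssim1$. Thus $1/\rho\ge1+s/d$. Assume equality from now on.

Let $s=0$, so that $\rho=1$. Apply \eqref{delta} to Riemann sums of $\theta g'$, where $g'$ is bounded with compact spectrum, and take the remaining factors equal to $\theta$. The Fatou property gives the hypothesis of Lemma~\ref{target} for a power of $\theta$. Hence $q\ge2$.

Let $s>0$, so that $\rho<1$. Fix $T\in\mathbb N$ and $K$, and take the gaps $j_{k+1}-j_k>T$ very large. For $0\le t\le T$ let $E_{k,t}$ be the union of the cubes of level $j_k+t$ with corner in $\Gamma'_{j_k}$. Let $Q$ be one of these cubes. Among the points of $\Gamma_{j_k}$, the function $\phi_Q$ is non-zero only at the corner of $Q$, where it is $1$. A finer lattice $\Gamma'_{j_{k'}}$ contributes $O(n_{j_{k'}}^{1-1/\rho})$ to $\langle\mu,\phi_Q\rangle$. Therefore $\langle\mu,\phi_Q\rangle\ge\frac12(Kn_{j_k})^{-1/\rho}$. Since $|E_{k,t}|=n_{j_k}|Q|$,
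\[
2^{(j_k+t)s}|Q|^{-1}\langle\mu,\phi_Q\rangle\gtrsim(K|E_{k,t}|)^{-1/\rho},
\]
with a constant independent of $K$ and $T$. The terms with $t=0$ give $K^{1/q-1/\rho}\lesssim1$, that is, $q\ge\rho$.

Finally, suppose that $A$ is of type $F$ and $q=\rho$. Here $p<1$, because $\sigma\le\sigma_I=-d$. By (S2),
\[
\Big\|\Big(\frac1K\sum_{k=1}^KY_k\Big)^{1/\rho}\Big\|_{L_p([0,1[^n)}\lesssim1,\qquad
Y_k=\sum_{t=0}^T\frac{1_{E_{k,t}}}{|E_{k,t}|}.
\]
The $Y_k$ depend on disjoint blocks of binary digits of $x$, so they are independent on $[0,1[^n$. They have mean $T+1$ and are bounded by a constant depending only on $T$ and $M$. By Chebyshev's inequality, their average exceeds $T$ on half of the cube once $K$ is large. So $T^{1/\rho}\lesssim1$ for all $T$, which is absurd. Theorem~\ref{nec} is proved.

\section{Estimates of para-multiplication operators}

For $L\subset\{1,\dots,m\}$ put $N=\{l\in L:\sigma_l<0\}$. We first note that
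\begin{equation}\label{bdd}
P_l\in\ell_{1/\alpha_l^\flat}(L_\infty)\qquad\text{if $\sigma_l>0$, or if $\sigma_l=0$ and $\gamma_l\ge1$.}
\end{equation}
Indeed, $\sup_RP_l\le\sum_j\|G_{l,j}1_R\|_\infty$, and $G_l\in b[\sigma_l;\infty,p_l,r_l]$ by Lemma~\ref{sob}(a). If $\sigma_l>0$, sum a geometric series. If $\sigma_l=0$, use $r_l\le1$ and \eqref{mink}.

\begin{prop}\label{cluster}
Let $H\ne\emptyset$ and $L$ be disjoint subsets of $\{1,\dots,m\}$, and define $U$ by \eqref{U}. Put
\[
I=H\cup N,\qquad\tau=\sigma_I,\qquad\bar s=s_H-\sum_{l\in L}(s_l)_- .
\]
\begin{itemize}
\item[(a)] If $d/u=\bar s-\tau$, then $U\in b[\tau-\eps;u,1/\alpha_{H\cup L},\infty]$ for every $\eps>0$.
\item[(b)] If $L=N$ and $0<d/u<\bar s-\tau$, then $U\in b[\tau;u,1/\alpha_I,1/\gamma_I]\subset b[\tau;u,1/\gamma_I]$.
\end{itemize}
The same holds with $P_{l,j}$ replaced by $\sum_{k\le j}G_{l,k}$.
\end{prop}
\begin{proof}
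Let $\alpha_l^*=\alpha_l$ for $l\in H$, and $\alpha^*_l=\min(\alpha_l,(\sigma_l)_-/d)$ for $l\in L$. Then $d\alpha^*_{H\cup L}=\bar s-\tau$.

(a) Put $u_l=1/\alpha_l^*$. By Lemma~\ref{sob}(a), the norm of $G_{l,j}$ in $\ell_{p_l}(L_{u_l})$ is $\lesssim2^{-j(\sigma_l+d\alpha_l^*)}$. This equals $2^{-js_l}$ for $l\in H$ and is at most $2^{j(s_l)_-}$ for $l\in L$. Summation over $k\le j$ costs a power of $j+1$. Now apply H\"older's inequality.

(b) Put $1/u_l=\vartheta\alpha_l^*$, with $\vartheta\in\,]0,1[$ chosen so that $\sum1/u_l=1/u$. By Lemma~\ref{sob}(a), $G_l\in b[\sigma_l;u_l,p_l,r_l]$. For $l\in N$ we have $\sigma_l+d/u_l<0$. By the discrete Hardy inequality, $(\sum_{k\le j}G_{l,k})_j$ then lies in the same space. Apply H\"older's inequality again. The last inclusion holds because $1/u\le\alpha_I$.
\end{proof}

\begin{prop}\label{maxprod}
Suppose that each $l\in L$ satisfies either $s_l>0$, or $s_l=0$ and $A_l\emb F^0_{p_l,2}$. Put $P=\prod_{l\in L}P_l$, $d/t=-\sigma_N$, $N_0=\{l\in N:s_l=0\}$ and $N_+=N\setminus N_0$.
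\begin{itemize}
\item[(a)] $P\in\ell_{1/\alpha_L}(L_u)$ for every $u<t$.
\item[(b)] If $\gamma_l\ge1$ for all $l\in L$ with $\sigma_l=0$, then $P\in L_{t,\rho}\cap\ell_w(L_{t,\rho})$, where
\[
\frac1\rho=\alpha_{N_0}+\gamma_{N_+},\qquad
\frac1w=\alpha_{N_0}+\min(\alpha_{N_+},\gamma_{N_+})+\alpha^\flat_{L\setminus N}.
\]
For $N=\emptyset$, read $L_{t,\rho}$ as $L_\infty$.
\end{itemize}
\end{prop}
\begin{proof}
(a) It suffices to show $P_l\in\ell_{p_l}(L_{u_l})$ whenever $d/u_l>(\sigma_l)_-$. For $s_l>0$ we may assume $u_l\ge p_l$ and sum the bounds from Lemma~\ref{sob}(a). For $s_l=0$ use \eqref{maj} with (S3) or Lemma~\ref{zero}(b).

(b) The factors with $l\in L\setminus N$ are covered by \eqref{bdd}, and $P_l\in L_{p_l}$ for $l\in N_0$ by (S3). If $N_+\ne\emptyset$, then
\[
P^+:=\prod_{l\in N_+}P_l\le\sum_{i\in N_+}\sum_jG_{i,j}\prod_{l\in N_+\setminus\{i\}}\sum_{k\le j}G_{l,k}.
\]
For each $i$, apply Proposition~\ref{cluster}(b) with $H=\{i\}$ and $N_+\setminus\{i\}$ in place of $L$. There $\tau=\sigma_{N_+}<0<\bar s=s_i$, so $u$ can be chosen with $\tau+d/u>0$. Lemma~\ref{sob}(b) gives $P^+\in Y:=L_{-d/\tau,1/\gamma_{N_+}}$. Applied on each $R$ and combined with \eqref{mink}, it also gives $P^+\in\ell_{w'}(Y)$, with $1/w'=\min(\alpha_{N_+},\gamma_{N_+})$. H\"older's inequality finishes the proof.
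\end{proof}

Next consider $\cT$. For a step sequence and $j\ge\nu$,
\[
\|\E_\nu U_j\|_{\ell_w(L_u)}\lesssim2^{(j-\nu)d(1/u-1)_+}\|U_j\|_{\ell_w(L_u)}.
\]
Hence
\begin{equation}\label{ball}
\cT\text{ is bounded on }b[\tau;u,w,\rho]\quad\text{if }\tau>-d\text{ and }\tau+d/u>0 .
\end{equation}
At $\tau=-d$ there is the following substitute.

\begin{prop}\label{border}
Let $U$ be a step sequence and put $\mu_Q=\int_QU_j$ for $Q\in\cD_j$. Let $0<\kappa\le1$ and $1/\kappa\ge1+s/d$. Suppose that $\omega_R=\|(\mu_Q)_{Q\subset R}\|_{\ell_\kappa}$ defines an element of $\ell_w$, where $w=\min(1,p)$. Then $\cT U\in a$ in each of these cases:
\begin{itemize}
\item[(a)] $\sigma=-d$ and $r=\infty$;
\item[(b)] $\sigma<-d$ and $1/\kappa>1+s/d$;
\item[(c)] $\sigma<-d$ and $1/\kappa=1+s/d>1$, with $q\ge\kappa$ in type $B$ and $q>\kappa$ in type $F$.
\end{itemize}
\end{prop}
\begin{proof}
Write $V=\cT U$. On $Q\in\cD_\nu$ we have $V_\nu=|Q|^{-1}\sum_{Q'\subset Q}\mu_{Q'}$. So for every $u\le1$,
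\begin{equation}\label{Vu}
\|V_\nu1_R\|_u\lesssim2^{-\nu d(1/u-1)}\|(\mu_Q)_{Q\subset R}\|_{\ell_u}.
\end{equation}
In particular $V\in b[-d;\kappa,w,\infty]$, and (b) follows from Lemma~\ref{sob}(d). In case (a), $\kappa\le w$, so $V\in b[-d;w,\infty]$. This space is $a$ if $p\le1$, and it embeds into $a$ by Lemma~\ref{sob}(c) if $p>1$.

In case (c), $p<\kappa<1$. In type $B$ we may assume $q=\kappa$. In both types $\|V\|_a^p\le\sum_R\|V1_R\|_a^p$, so it suffices to prove $\|V1_R\|_a\lesssim\omega_R$. Let $\mu$ be restricted to the subcubes of $R$.

In type $B$, use \eqref{Vu} with $u=1$ and $u=p$, together with $|R|=1$. This gives
\[
\|V_\nu1_R\|_p\lesssim K(2^{-\nu d(1/p-1)},\mu;\ell_1,\ell_p).
\]
For $\vartheta=(1/\kappa-1)/(1/p-1)$ we have $(\ell_1,\ell_p)_{\vartheta,\kappa}=\ell_\kappa$ and $\vartheta d(1/p-1)=s$. The claim follows.

In type $F$ we may assume $\kappa<q\le1$. On $R$,
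\[
\sum_\nu(2^{\nu s}V_\nu)^q\lesssim\sum_{Q'\subset R}\mu_{Q'}^q\,g_{Q'},\qquad
g_{Q'}=\sum_{Q'\subset Q\subset R}|Q|^{-q/\kappa}1_Q .
\]
The cubes in $g_{Q'}$ form a chain, so $|\{g_{Q'}>\lambda\}|\lesssim\lambda^{-\vartheta}$ with $\vartheta=\kappa/q<1$. Such weak-type bounds can be summed \cite{STW}. Namely, truncate each term $\mu_{Q'}^qg_{Q'}$ at height $\lambda$. The exceptional set has measure $\lesssim\lambda^{-\vartheta}\mu_{Q'}^\kappa$, and the truncation has integral $\lesssim\lambda^{1-\vartheta}\mu_{Q'}^\kappa$. So the sum exceeds $\lambda$ on a set of measure $\lesssim\lambda^{-\vartheta}\omega_R^\kappa$. Thus $(\sum_\nu(2^{\nu s}V_\nu)^q)^{1/q}$ has norm $\lesssim\omega_R$ in $L_{\kappa,\infty}(R)$, and $L_{\kappa,\infty}(R)\emb L_p(R)$.
\end{proof}

\section{Sufficient conditions for multiplication}

\begin{thm}\label{suff}
If {\rm(1)--(5)} hold, then $\pi$ is defined and bounded as a map $A_1\times\dots\times A_m\to A$.
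\end{thm}

We verify the hypotheses of Lemma~\ref{red}. Fix one of the series, with its sets $H$ and $L$, and use the notation of Propositions~\ref{cluster} and~\ref{maxprod}. Two observations are used throughout.

First, (3) for $I\cup\{0\}$ says that $\sigma\le\tau$, with equality exactly when $I\cup\{0\}$ is critical. For a ball series, (3) also gives $\tau\ge-d$, with equality exactly when $I$ is critical. In either case of equality, (3a) shows that $\gamma_l\ge1$ for all $l\in L$ with $\sigma_l=0$. Then \eqref{bdd} applies to every $l\in L\setminus N$.

Second, by (2) at most one of $s_0,\dots,s_m$ is negative, and the others are then at least as large as its absolute value. Consequently, if a pair is balanced, all other $s_l$ are non-negative. If one of them is $0$, then (2c) says that $A_l\emb F^0_{p_l,2}$ for $l\ge1$, and that $F^0_{p,2}\emb A$ for $l=0$. So Proposition~\ref{maxprod} applies to the factors outside a balanced pair.

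\subsection{Corona series with $s<s_i$}
Here $\bar s>s$. This is clear if no $s_l$ with $l\in L$ is negative. If one is, then $\bar s=s_i+s_l\ge0>s_l\ge s$.

If $\sigma<\tau$, then $U\in a$ by Proposition~\ref{cluster}(a), condition (1) and Lemma~\ref{sob}(d).

If $\sigma=\tau$, choose $u$ with $d/p<d/u<\bar s-\tau$. The factors in $L\setminus N$ are bounded, so $U\in b[\sigma;u,1/\gamma_I]$ by Proposition~\ref{cluster}(b). Condition (3b) for $I\cup\{0\}$ and $Z=\emptyset$ gives $\gamma_I\ge1/r$. Hence $U\in a$ by Lemma~\ref{sob}(c).

\subsection{Corona series with $s=s_i$}
Define $t^*$ by $1/t^*=1/p-\alpha_i$. The inequality $\sigma\le\tau$ means $1/t^*\ge1/t$. We claim that $P\in L_{t^*}$.

If $t^*<t$, this follows from Proposition~\ref{maxprod}(a), since $\alpha_L\ge1/t^*$ by (1). If $t^*=t$, apply (3b) to $I\cup\{0\}$ and $Z=\{0,i\}\cup N_0$. It gives $\alpha_{N_0}+\gamma_{N_+}\ge1/t$, and the claim follows from Proposition~\ref{maxprod}(b).

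Multiplication by $P$ maps $X_i$ into $X$. Indeed, $q_i\le q$ by (2a), so H\"older's inequality suffices when the types agree. If $A_i$ is of type $B$ and $A$ of type $F$, then $q_i\le p_i$ by (2b), and $\ell_{q_i}(L_{p_i})\emb L_{p_i}(\ell_{q_i})$. In the opposite case $q\ge p$, and $L_p(\ell_q)\emb\ell_q(L_p)$.

Let $E_j$ be the sets of Lemma~\ref{sets}(b) for $G_i$. By Lemma~\ref{sets}(a),
\[
\|U\|_a\lesssim\|(2^{js}G_{i,j}1_{E_j}P)_j\|_X\lesssim1 .
\]

\subsection{Ball series with $s_i+s_k>0$}
Here $\bar s>s_+$. Indeed, if some $s_l$ with $l\in L$ is negative, then $\bar s\ge|s_l|$ and $s<0$. Otherwise $\bar s=s_i+s_k$ is positive and at least $2s$.

Let $\tau>-d$ and $\sigma<\tau$. Then Proposition~\ref{cluster}(a), \eqref{ball}, condition (1) and Lemma~\ref{sob}(d) give $\cT U\in a$.

Let $\tau>-d$ and $\sigma=\tau$. Choose $u$ with $\max(d/p,-\tau)<d/u<\bar s-\tau$. As in Section~6.1, $U\in b[\sigma;u,1/\gamma_I]$ and $\gamma_I\ge1/r$. By \eqref{ball} and Lemma~\ref{sob}(c), $\cT U\in a$.

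Let $\tau=-d$. Choose $u$ with $1+s_+/d<1/u<1+\bar s/d$, and put $\kappa=\max(u,1/\gamma_I)$. By (3b) and (5), $\kappa\le1$ and $1/\kappa\ge1+s/d$, with equality in the latter only if $\gamma_I=1+s/d$. Let $U'$ be $U$ without the factors in $L\setminus N$. In the notation of Proposition~\ref{border},
\[
\omega_R\lesssim\|U'1_R\|_{b[-d;u,1/\gamma_I]}\prod_{l\in L\setminus N}\sup_RP_l .
\]
By Proposition~\ref{cluster}(b), \eqref{mink} and \eqref{bdd}, we get $\omega\in\ell_w$ with
\[
1/w=\min(\alpha_I,\gamma_I)+\alpha^\flat_{L\setminus N}.
\]
Now $1/w\ge1/p$ by (4) for $Z=I$ and $Z=\emptyset$. Also $1/w\ge1$, since $\gamma_I\ge1$ and $\alpha_I\ge1/u>1$.

If $\sigma=-d$, then $r=\infty$ by (3a). So, by (5), Proposition~\ref{border} gives $\cT U\in a$ unless $s=0$, $\gamma_I=1$ and $p<1$. In that remaining case $q\ge2$ by (5), whence $F^0_{p,2}\emb A$. Moreover $\int_Rh=\omega_R$, so $h\in\ell_p(L_1)$, and alternative (B) holds.

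\subsection{Ball series with $s_i+s_k=0$}
Now $s\le0$, and $F^0_{p,2}\emb A$ if $s=0$. Define $v\ge1$ by
\[
1/v=-\tau/d=\alpha_i+\alpha_k+1/t,
\]
and let $Z=\{i,k\}\cup N_0$, which is balanced. Let $E_j$ be the intersection of the sets of Lemma~\ref{sets}(b) for $G_i$ and $G_k$. Then
\[
g:=\sum_jG_{i,j}G_{k,j}1_{E_j}\in L_{1/(\alpha_i+\alpha_k)} .
\]
This follows from (2a) and H\"older's inequality. For two spaces of type $B$ one also uses $\alpha_i+\alpha_k\le1$. For different types, (2b) lets us embed $\ell_q(L_p)$ into $L_p(\ell_q)$ first.

We have $U_j\le2\E_j(U_j1_{E_j})$ and $\sum_jU_j1_{E_j}\le gP$. Hence there are functions $\chi_j\ge0$ with $\sum\chi_j\le1$ and
\begin{equation}\label{doob}
h\le2\sum_j\E_j(\chi_j\,gP).
\end{equation}
The linear map $f\mapsto\sum\E_j(\chi_jf)$ commutes with multiplication by $1_R$. By duality and Doob's maximal inequality, it is bounded on $L_u$ for $1\le u<\infty$. By interpolation it is bounded on $L_{u,\rho}$ for $1<u<\infty$ and all $\rho$. Note also that $(\cT U)_\nu\le\E_\nu h$.

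\smallskip
\emph{The case $\tau>-d$, $\sigma<\tau$.} Choose $u\in\,]1,v[$ with $\sigma<-d/u$. By Proposition~\ref{maxprod}(a), condition (1) and \eqref{doob}, $h\in\ell_p(L_u)$. If $s<0$, then $\cT U\in b[-d/u;u,p,\infty]\emb a$ by Lemma~\ref{sob}(d). If $s=0$, then $p<u$, and (B) holds.

\smallskip
\emph{The case $\sigma=\tau>-d$.} By Proposition~\ref{maxprod}(b), $gP\in L_{v,\rho}$ with $1/\rho=\alpha_Z+\gamma_{N_+}$.

Let $s<0$, so that $1<v<p$. Condition (3b) for $I\cup\{0\}$ and $Z$ gives $\rho\le r$, so $h\in L_{v,r}$. For $v<u<p$,
\[
2^{\nu(\sigma+d/u)}\|\E_\nu h\|_u\lesssim2^{\nu d(1-1/v)}K(2^{-\nu d(1-1/u)},h;L_1,L_u).
\]
The $\ell_r$-norm of the right side is $\lesssim\|h\|_{L_{v,r}}$. So $\cT U\in a$ by Lemma~\ref{sob}(c).

Let $s=0$, so that $v=p>1$. Condition (3b) for $I\cup\{0\}$ and $Z\cup\{0\}$ gives $\rho\le p$, so $gP\in L_p$. If $p<\infty$, then $h\in L_p$ by \eqref{doob}. If $p=\infty$, then $\alpha_i=\alpha_k=s_i=s_k=0$, and both $\{0,i\}$ and $\{0,k\}$ are critical. By (3a), $A_i$ and $A_k$ are then of type $B$. So $E_j=\Rn$ and $h\le gP\in L_\infty$. In both cases (B) holds.

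\smallskip
\emph{The case $\tau=-d$.} Here $v=1$, and $\alpha_Z+\gamma_{N_+}\ge1$ by (3b). Proposition~\ref{maxprod}(b) and \eqref{doob} give $h\in\ell_w(L_1)$, with
\[
1/w=\min(\alpha_I,\alpha_Z+\gamma_{N_+})+\alpha^\flat_{L\setminus N}.
\]
This is at least $1/p$ by (4). It is at least $1$ because $\alpha_I=1+s_I/d\ge1$. If $\sigma=-d$, then $r=\infty$ by (3a). So Proposition~\ref{border} with $\kappa=1$ gives $\cT U\in a$ unless $s=0$ and $p<1$. In that case (B) holds. Theorem~\ref{suff} is proved.

\begin{proof}[Proof of Theorem~\ref{T1}]
Theorems~\ref{nec} and~\ref{suff} give (i)$\Rightarrow$(iii)$\Rightarrow$(ii) and the boundedness. Assume (ii). By the Banach--Steinhaus theorem, $\langle\pi(f_1,\dots,f_m),\varphi\rangle$ is continuous in each $f_l$ for every $\varphi\in C_0^\infty$. By the closed graph theorem, $\pi$ is separately continuous into $A$, and it is therefore bounded. On $\cS$ it is the pointwise product, so (i) follows.
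\end{proof}

\section{Multiplication on open sets}\label{open}

Let $r_\Omega$ denote restriction to $\Omega$, and give $A(\overline\Omega)=r_\Omega A$ the quotient quasi-norm. As in \cite[Def.~7.1]{J95}, $\pi_\Omega(r_\Omega f_1,\dots,r_\Omega f_m)$ is the limit in $\cD'(\Omega)$ of the products in \eqref{pi}, provided it exists and is independent of $\psi$.

The choice of the extensions $f_l\in\cS'$ is immaterial. On compact subsets of $\Omega$, every $\psi(2^{-kM}D)f$ is $O(2^{Ck})$ for some $C$. If $r_\Omega f=0$, it is $O(2^{-Ck})$ for every $C$.

\begin{proof}[Proof of Theorem~\ref{T2}]
Add a factor $A_{m+1}=B^S_{\lambda,\lambda}$, where $\lambda=\min(1,p,q)$ and $S$ is very large. The index $m+1$ then lies in no balanced or critical set, and $s_{m+1},\sigma_{m+1}>0$. Conditions (1) and (4) hold for the enlarged system because $\alpha^\flat_{m+1}=1/\lambda\ge1/p$. By Theorem~\ref{T1}, conditions (2), (3), (5) for the original system are therefore equivalent to
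\begin{equation}\label{extra}
A_1\cdots A_m\cdot A_{m+1}\emb A .
\end{equation}

Assume \eqref{extra} and take $\chi\in C_0^\infty$ equal to $1$ on $\Omega$. Since $r_\Omega(\chi-1)=0$, the remark above shows that $\pi_\Omega(r_\Omega f_1,\dots,r_\Omega f_m)$ exists and equals $r_\Omega\pi(f_1,\dots,f_m,\chi)$. Taking infima over the extensions gives boundedness.

Conversely, let $\pi_\Omega$ be bounded and let $f_l\in\cS$. Recall that $\|gf\|_A\lesssim\|g\|_{C^k}\|f\|_A$ for a fixed large $k$; this is also a special case of Theorem~\ref{suff}. Applying it to the extensions of $r_\Omega(f_1\cdots f_m)$, we get
\[
\|gf_1\cdots f_m\|_A\lesssim\|g\|_{C^k}\prod_l\|f_l\|_{A_l}\qquad(g\in C_0^\infty(\Omega)).
\]
Translations are uniformly bounded on all the spaces, so the same holds for $g$ supported in any translate of $\Omega$. Take a smooth partition of unity $(\chi_\nu)$ consisting of lattice translates of one function with small support. Since $\|\cdot\|_A^\lambda$ is subadditive, for $g\in\cS$ we obtain
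\[
\|gf_1\cdots f_m\|_A^\lambda\lesssim\sum_\nu\|\chi_\nu g\|_{C^k}^\lambda\prod_l\|f_l\|_{A_l}^\lambda .
\]
The derivatives of $g$ of order at most $k$ are bounded by $C\sum_j2^{Cj}(\Delta_jg)^*$. By (S1), the sum over $\nu$ is therefore $\lesssim\|g\|^\lambda_{B^S_{\lambda,\lambda}}$ for large $S$. This proves \eqref{extra}.
\end{proof}

\section{Applications}\label{appl}

Question (I) has the following answer.

\begin{cor}
The spaces $A_1,\dots,A_m$ can be multiplied into some Besov or Triebel--Lizorkin space if and only if {\rm(2)} and {\rm(3)} hold with all indices restricted to $\{1,\dots,m\}$. This is true both on $\Rn$ and on bounded non-empty open sets.
\end{cor}
\begin{proof}
Necessity is contained in Theorems~\ref{T1} and~\ref{T2}. For sufficiency take $A=B^{-S}_{\infty,\infty}$ with $S$ large. Then (1), (4), (5) and all conditions involving the index $0$ hold trivially.
\end{proof}

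For two factors on $\Rn$, condition (5) is redundant. Indeed, (3) and (4) give $\gamma_1+\gamma_2\ge1/p\ge1+s/d$, and equality throughout forces $A=B^s_{p,\infty}$ by (3a) when $s\ge0$. So Theorem~\ref{T1} reads as follows.

\begin{cor}\label{two}
$A_1\cdot A_2\emb A$ on $\Rn$ if and only if {\rm(1)} and {\rm(2)} hold together with the following, for $\{i,k\}=\{1,2\}$.
\begin{itemize}
\item[(a)] $\sigma\le\sigma_i$. In case of equality, $r_i\le r$, and $r_k\le1$ if $\sigma_k=0$.
\item[(b)] $\sigma_1+\sigma_2\ge-d$. In case of equality, $\frac1{r_1}+\frac1{r_2}\ge\max(1,\frac1p)$, and $r=\infty$ if $\sigma=-d$.
\item[(c)] $\sigma\le\sigma_1+\sigma_2$. In case of equality, $\frac1r\le\frac1{r_1}+\frac1{r_2}$, and moreover
\[
\tfrac1{r_k}\ge\tfrac1p-\tfrac1{p_i}\quad\text{if }s=s_i,\qquad
\tfrac1r\le\tfrac1{p_1}+\tfrac1{p_2}\quad\text{if }s_1+s_2=0 .
\]
\end{itemize}
\end{cor}

For a Besov factor with $\sigma_k<0$, the condition in (c) for $s=s_i$ says that $q_k\le-d/\sigma_k$. This answers the vertex question of \cite[Rem.~6.7]{J95} for every anisotropy. The independence of $\psi$ left open in \cite[Sec.~6.4]{J95} is part of Theorem~\ref{suff}.

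In \cite[Sec.~7]{J95} it was expected that passing to a bounded set would merely remove (1). For two factors with $\sigma_1+\sigma_2=-d$ there is a second change: the inequality $\frac1{r_1}+\frac1{r_2}\ge\frac1p$ in (b) is replaced by (5).

\begin{exmp}
Let $A_1=A_2=B^{d/2}_{1,3/2}$ and $p<\frac34$. Then $\{1,2\}$ is critical and $\gamma_1+\gamma_2=\frac43$. On $\Rn$, no space with integral-exponent $p$ receives the product. On a bounded non-empty open set, every such space with $s<d/3$ does, and none with $s>d/3$. For $s=d/3$,
\[
\text{$B^{d/3}_{p,q}(\overline\Omega)$ receives it}\iff q\ge\tfrac34,\qquad
\text{$F^{d/3}_{p,q}(\overline\Omega)$ receives it}\iff q>\tfrac34 .
\]
\end{exmp}

\begin{thebibliography}{HMT23}

\bibitem[Ama91]{A} H.~Amann, \emph{Multiplication in Sobolev and Besov spaces}, Nonlinear Analysis, Scuola Normale Superiore, Pisa, 1991, 27--50.

\bibitem[BL76]{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation spaces}, Springer, 1976.

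\bibitem[Bow05]{B05} M.~Bownik, \emph{Atomic and molecular decompositions of anisotropic Besov spaces}, Math. Z. \textbf{250} (2005), 539--571.

\bibitem[Bow07]{B07} M.~Bownik, \emph{Anisotropic Triebel--Lizorkin spaces with doubling measures}, J. Geom. Anal. \textbf{17} (2007), 387--424.

\bibitem[Dri23]{D} D.~Drihem, \emph{Mixed multiplication of Besov and Triebel--Lizorkin spaces}, arXiv:2301.03259.

\bibitem[DM06]{DM} D.~Drihem and M.~Moussai, \emph{On the pointwise multiplication in Besov and Lizorkin--Triebel spaces}, Int. J. Math. Math. Sci. (2006), Art.~76182.

\bibitem[Fra86]{F} J.~Franke, \emph{On the spaces $F^s_{pq}$ of Triebel--Lizorkin type: pointwise multipliers and spaces on domains}, Math. Nachr. \textbf{125} (1986), 29--68.

\bibitem[FJ90]{FJ} M.~Frazier and B.~Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. \textbf{93} (1990), 34--170.

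\bibitem[HMT23]{HMT} M.~Holst, D.~Maxwell and G.~Tsogtgerel, \emph{A scaling approach to elliptic theory for geometrically-natural differential operators with Sobolev-type coefficients}, arXiv:2306.15842.

\bibitem[Jaw77]{Ja} B.~Jawerth, \emph{Some observations on Besov and Lizorkin--Triebel spaces}, Math. Scand. \textbf{40} (1977), 94--104.

\bibitem[Joh95]{J95} J.~Johnsen, \emph{Pointwise multiplication of Besov and Triebel--Lizorkin spaces}, Math. Nachr. \textbf{175} (1995), 85--133; arXiv:1709.02698.

\bibitem[Joh00]{J00} J.~Johnsen, \emph{Traces of Besov spaces revisited}, Z. Anal. Anwend. \textbf{19} (2000), 763--779; arXiv:1703.07674.

\bibitem[Mar95]{M} J.~Marschall, \emph{On the boundedness and compactness of nonregular pseudo-differential operators}, Math. Nachr. \textbf{175} (1995), 231--262.

\bibitem[RS96]{RS} T.~Runst and W.~Sickel, \emph{Sobolev spaces of fractional order, Nemytskij operators, and nonlinear partial differential equations}, de Gruyter, 1996.

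\bibitem[Sic93]{S} W.~Sickel, \emph{Pointwise multiplication in Triebel--Lizorkin spaces}, Forum Math. \textbf{5} (1993), 73--91.

\bibitem[ST95]{ST} W.~Sickel and H.~Triebel, \emph{H\"older inequalities and sharp embeddings in function spaces of $B^s_{pq}$ and $F^s_{pq}$ type}, Z. Anal. Anwend. \textbf{14} (1995), 105--140.

\bibitem[STW81]{STW} E.~M.~Stein, M.~H.~Taibleson and G.~Weiss, \emph{Weak type estimates for maximal operators on certain $H^p$ classes}, Rend. Circ. Mat. Palermo (2), Suppl.~1 (1981), 81--97.

\bibitem[SW69]{SW} E.~M.~Stein and N.~J.~Weiss, \emph{On the convergence of Poisson integrals}, Trans. Amer. Math. Soc. \textbf{140} (1969), 35--54.

\bibitem[Tri83]{T} H.~Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.

\bibitem[VV24]{VV} J.~T.~van Velthoven and F.~Voigtlaender, \emph{Classification of anisotropic local Hardy spaces and inhomogeneous Triebel--Lizorkin spaces}, Math. Z. \textbf{307} (2024), no.~55.

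\bibitem[Vyb08]{V} J.~Vyb\'\i ral, \emph{A new proof of the Jawerth--Franke embedding}, Rev. Mat. Complut. \textbf{21} (2008), 75--82.

\bibitem[Yam86]{Y} M.~Yamazaki, \emph{A quasi-homogeneous version of paradifferential operators, I. Boundedness on spaces of Besov type}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{33} (1986), 131--174.

\end{thebibliography}
\end{document}
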